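\documentclass[10pt,twocolumn]{article}
\usepackage[a4paper,top=2cm,bottom=2.5cm,left=1.5cm,right=1.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,braket}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}

\title{A shot-optimal generalized variational quantum linear solver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many measurement shots a variational quantum linear solver (VQLS) needs when the system may have one solution, infinitely many, or none. In the complex field, we introduce a saddle-point cost function and prove that its optimization converges to the minimum-norm least-squares solution without regularization bias. For a block-encoded $N$-dimensional system with condition number $\kappa$, solution norm at most $1$ and residual at most $\rho$, error $\epsilon$ is reached in $O(N(\kappa+\kappa^2\rho)^2/(D\epsilon)^2)$ shots of $D\le\kappa$ queries each. We prove that no adaptive protocol improves on this by more than a constant factor. For consistent systems and $D=1$ the cost is $\Theta(N\kappa^2/\epsilon^2)$, whereas querying the Tikhonov-regularized Hamiltonian of the existing generalized VQLS requires $\Omega(N\kappa^8/\epsilon^2)$ shots. Furthermore, for $D$ up to order $\kappa/\log N$, merely deciding whether a solution exists requires $\Omega(N\kappa^2/(D\log N)^2)$ shots, whatever the ansatz. Over the finite field $\mathbb{F}_2$, we determine the number of one-query shots up to a factor $\log N$.
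\end{abstract}

\section{Introduction}

Linear systems have been a central target of quantum computing since the algorithm of Harrow, Hassidim and Lloyd \cite{hhl}. Coherent solvers with optimal query complexity are now known \cite{costa,dalzell,bhk}, but they apply the matrix about $\kappa$ times within one circuit, where $\kappa$ is the condition number. Variational quantum algorithms \cite{cerezo} replace one long circuit by many short ones, joined by a classical optimizer. This suits photonic and other near-term devices, and it makes the number of circuit runs, or shots, the main cost.

The variational quantum linear solver (VQLS) \cite{vqls,xu} minimizes the energy of a Hamiltonian whose ground state is the solution. Gao et al.\ \cite{gao} recently generalized it and demonstrated it with photons in dimension four. They treat singular matrices by Tikhonov regularization and test solvability against preset thresholds. They also give a cost function over $\mathbb{F}_2$, a setting studied earlier in \cite{mod2}. Their regularized solution is biased in general, and neither convergence nor a shot count is proved. Other approaches answer parts of these questions. Huang et al.\ \cite{huang} obtain guarantees from a tree of trial states that can grow exponentially, and classical shadows reduce the cost of one energy evaluation \cite{shadow}. Park et al.\ \cite{park} bound the shots needed to find the support of a concentrated solution, using evolution times of order $\kappa$. Iterative refinement \cite{harkness} uses a coherent solver and classically computed residuals. Lower bounds are known for reading out a given state \cite{tomo,baglio} and for the total query depth of a solver \cite{wang}. Oracle separations also show that classical feedback cannot always replace depth \cite{coudron,chia}. To our knowledge, however, the number of shots needed to solve a linear system with short circuits has not been determined.

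In this work, we determine that number, as summarized in Table~\ref{tab:summary}. Firstly, we give one VQLS for non-singular, singular and inconsistent systems, and prove that it converges under shot noise. Secondly, we show that its shot count is optimal simultaneously in the dimension, the condition number, the residual, the error and the number $D\le\kappa$ of queries per shot. Thirdly, we show that short circuits pay the factor $N$ even when the output is a single bit. Finally, we show that no modulo 2 VQLS does much better than reading the whole matrix. The work is theoretical and assumes ideal gates.

Several ingredients are borrowed. We combine Bj\"orck's augmented system \cite{bjorck} with the reduction of linear systems to kernel problems \cite{subasi,dalzell}. The optimizer is averaged stochastic descent--ascent \cite{polyak,nemirovski}, and saddle-point costs have appeared in variational algorithms for semidefinite programs \cite{patel}. The measurement is a form of unbiased tomography with a reference state \cite{chen}. The lower bounds build on Fisher information inequalities \cite{gill,braunstein} and the hybrid argument \cite{bbbv}. Our recursion between information and overlap is modeled on the classical one of Simchowitz et al.\ \cite{simchowitz}.

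\begin{table*}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Task & Sufficient shots & Necessary shots & Theorems\\
\hline
Find $A^+b$ to error $\epsilon$, $D\le\kappa$ & $O(NK^2/(D\epsilon)^2)$ & $\Omega(NK^2/(D\epsilon)^2)$ & \ref{thm:upper}, \ref{thm:lower}\\
Decide solvability, $D\le\kappa/(240\lceil\log_2N\rceil)$ & $O(N\kappa^2/D^2)$ & $\Omega(N\kappa^2/(D\log N)^2)$ & \ref{thm:upper}, \ref{thm:bit}\\
Solve or decide modulo 2, $D=1$ & $O(N\alpha^2\log N)$ & $\Omega(N\alpha^2)$ & \ref{thm:mod2}\\
\hline
\end{tabular}
\caption{\textbf{Shot counts proved in this work.} Here $K=\kappa+\kappa^2\rho$, and $\alpha$ is the normalization of the binary matrix.}
\label{tab:summary}
\end{table*}

\begin{algorithm}[t]
\caption{Saddle-point VQLS in the complex field}\label{alg}
\begin{algorithmic}
\Require Block-encodings of $A$ and $b$, and $\kappa,\rho,\epsilon,D$
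\Ensure Estimates $\hat x$ of $A^+b$ and $\hat r$ of the residual
\State Set $s=1+\kappa\rho$, $g=D/(120\kappa)$, $d=2N+1$
\State Set $T=\lceil450\,(6s/(g\epsilon))^2\rceil$ and $w_0=z_0=0$
\State Let $G=p(M/3)$ (Eqs.\,\ref{eq:M}, \ref{eq:p}) and $v=(0,0,1)$
\For{$t=0,\dots,T-1$}
\State Estimate $Gw_t$ and $G^\dagger z_t$ from $4d$ shots each
\State Update $w_t$ and $z_t$ by Eq.\,\ref{eq:update}
\EndFor
\State Form $(\bar x,\bar y,\bar c)=T^{-1}\sum_{t<T}w_t$
\State Set $\hat x=s\bar x/\bar c$ and $\hat r=s\bar y/(\kappa\bar c)$
\If{$\|\hat r\|\le\epsilon/\kappa$}
\State \Return $\hat x$, $\hat r$, ``solvable within tolerance''
\Else
\State \Return $\hat x$, $\hat r$, ``no solution''
\EndIf
\end{algorithmic}
\end{algorithm}

\section{Theoretical framework}

We consider the system
\begin{equation}
Ax=b,\qquad A\in\mathbb{C}^{N\times N},\quad \|b\|\le1,
\end{equation}
where the nonzero singular values of $A$ lie in $[1/\kappa,1]$. Rectangular matrices are padded with zeros. With $A^+$ the Moore--Penrose inverse, the minimum-norm least-squares solution and its residual are
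\[
x^*=A^+b,\qquad r^*=b-Ax^*.
\]
We write $\mathcal{C}(N,\kappa,\rho)$ for the systems with $\|x^*\|\le1$ and $\|r^*\|\le\rho$, where $0\le\rho\le1$. Any larger bound on $\|x^*\|$ reduces to this case by scaling $b$ down. The quantity
\[
K=\kappa+\kappa^2\rho
\]
is the usual condition number of least squares \cite{wedin}.

The device supplies a block-encoding of $A$, that is, a unitary $U_A$ with $(\bra0\otimes I)U_A(\ket0\otimes I)=A$. Examples are the linear combination of unitaries assumed in \cite{vqls} and a passive optical network with transmission matrix $A$. It also supplies a block-encoding $U_b$ of the one-column matrix $b$.

A \emph{query} applies one of $I,U_A^{\pm1},U_b^{\pm1}$, selected coherently by a control register. A \emph{shot} starts from a fixed state, makes at most $D$ queries separated by arbitrary gates, and measures all qubits. A \emph{protocol} runs at most $S$ shots, each chosen using all earlier outcomes. It must succeed with probability at least $2/3$ for every admissible system and block-encoding. The ansatz, cost function and classical processing are unrestricted.

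\subsection{VQLS in the complex field}

\noindent\textbf{Non-singular $A$}

For invertible $A$, the vector $(x^*,1)$ spans the kernel of $(x,c)\mapsto Ax-cb$. It therefore suffices to project a known unit vector $v$ onto the kernel of a block-encoded $d\times d$ matrix $G$, whose nonzero singular values lie in $[g,1]$. Minimizing the energy $\|Gw\|^2$ would square the gap $g$. We use instead two trial vectors and
\begin{equation}\label{eq:cost}
Cost(w,z)=\frac g2\|w-v\|^2+\re\langle z,Gw\rangle,
\end{equation}
which is minimized over $w$ and maximized over $z$. Each trial vector is a norm times a state prepared by $O(d)$ rotations. The optimizer updates the amplitudes and computes the rotation angles from them.

Starting from $w_0=z_0=0$, we run $T$ cycles of
\begin{equation}\label{eq:update}
\begin{aligned}
w_{t+1}&=w_t-\eta\,[\,g(w_t-v)+\widehat{G^\dagger z_t}\,],\\
z_{t+1}&=z_t+\eta\,\widehat{Gw_t},\qquad \eta=1/(4\sqrt T).
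\end{aligned}
\end{equation}
Hats denote measured estimates. Section~\ref{sec:results} shows that $4d$ shots per product make them unbiased, with mean-square errors at most $\|z_t\|^2$ and $\|w_t\|^2$, conditionally on the past. This constant relative accuracy is enough.

\begin{lemma}\label{lem:conv}
Let $P$ be the orthogonal projector onto $\ker G$, which may have any dimension. Then $\bar w=T^{-1}\sum_{t<T}w_t$ satisfies
\[
\E\|\bar w-Pv\|^2\le150/(g^2T).
\]
\end{lemma}

\begin{proof}
Put $u_t=(w_t,z_t)$ and $u^*=(Pv,z^*)$, where $z^*=g(G^\dagger)^+v$. Then $G^\dagger z^*=g(v-Pv)$ and $\|z^*\|\le\|v-Pv\|$, so $\|u^*\|\le1$. The error $e_t=u_t-u^*$ obeys
\begin{equation}\label{eq:error}
e_{t+1}=e_t-\eta Je_t-\eta\xi_t,\qquad
J=\begin{pmatrix}gI&G^\dagger\\-G&0\end{pmatrix},
\end{equation}
where $\xi_t$ has conditional mean zero and $\E\|\xi_t\|^2\le\E\|u_t\|^2$. Since $\re\langle e,Je\rangle\ge0$ and $\|J\|\le2$,
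\[
\E\|e_{t+1}\|^2\le(1+4\eta^2)\E\|e_t\|^2+\eta^2\E\|u_t\|^2.
\]
While $\E\|e_t\|^2\le2$ we have $\E\|u_t\|^2\le6$, so a cycle adds at most $14\eta^2<1/T$. As $\|e_0\|\le1$, both bounds hold for all $t\le T$.

Averaging Eq.\,\ref{eq:error} over $t<T$ gives
\[
J\bar e=-\frac{u_T}{\eta T}-\frac1T\sum_{t<T}\xi_t .
\]
The $\xi_t$ are uncorrelated, so $\E\|J\bar e\|^2\le(4\sqrt6+\sqrt6)^2/T=150/T$. Let $y_1,y_2$ be the two components of $J\bar e$. Because $PG^\dagger=0$, we have $Py_1=gP(\bar w-Pv)$. Also $\|y_2\|\ge g\|(I-P)(\bar w-Pv)\|$. Hence $g\|\bar w-Pv\|\le\|J\bar e\|$.
\end{proof}

\noindent\textbf{Singular $A$}

Ref.~\cite{gao} replaces a singular $A$ by $A^\dagger A+\delta I$, which squares the singular values and shifts the solution. We keep $A$ and treat the residual as a further unknown. With $s=1+\kappa\rho$, define on $\mathbb{C}^N\oplus\mathbb{C}^N\oplus\mathbb{C}$
\begin{equation}\label{eq:M}
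M(x,y,c)=\Big(Ax+\frac y\kappa-\frac{cb}s,\;A^\dagger y,\;0\Big).
\end{equation}
This is a sum of three contractions: $A\oplus A^\dagger\oplus0$, a known matrix, and the term containing $b$. Their equal-weight linear combination block-encodes $M/3$ with one query.

\begin{lemma}\label{lem:embed}
Take a system in $\mathcal{C}(N,\kappa,\rho)$ and put $q=(x^*,\kappa r^*)/s$, so that $\|q\|\le1$. The projection of $v=(0,0,1)$ onto $\ker M$ is $(q,1)/(1+\|q\|^2)$. The nonzero singular values of $M$ are at least $1/(2\kappa)$.
\end{lemma}

\begin{proof}
The decomposition $b=Ax^*+r^*$ is along the orthogonal subspaces $\operatorname{ran}A$ and $\ker A^\dagger$. Thus $M(x,y,c)=0$ exactly when $y=c\kappa r^*/s$ and $x\in cx^*/s+\ker A$. The kernel is spanned by $(q,1)$ and $\ker A\oplus0\oplus0$. The latter subspace is orthogonal to both $(q,1)$ and $v$, which gives the projection.

Let $M_0$ be $M$ with $b$ replaced by zero. In the singular bases of $A$, it splits into zero blocks, a block $I/\kappa$ on $y\in\ker A^\dagger$, and blocks
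\[
\begin{pmatrix}\sigma&1/\kappa\\0&\sigma\end{pmatrix},\qquad\sigma\ge1/\kappa .
\]
The inverse of such a block has norm at most $1/\sigma+1/(\kappa\sigma^2)\le2\kappa$. The range of $M_0$ contains $(b,0,0)$, so $M$ and $M_0$ have the same range. Since $MM^\dagger\succeq M_0M_0^\dagger$, the bound passes to $M$.
\end{proof}

\noindent\textbf{Several queries per shot}

Additional queries can enlarge the gap. We use singular value transformation \cite[Corollary 18]{qsvt}. If $p$ is a real odd polynomial of degree at most $D$ with $|p|\le1$ on $[-1,1]$, then $D$ calls to a block-encoding of $X$ or its inverse suffice to block-encode $p(X)$. Here $p(X)$ is $X$ with each singular value $\sigma$ replaced by $p(\sigma)$.

Let $m$ be the largest odd integer with $2m-1\le D$, so $m\ge D/4$. The function $R(\sigma)=\sin(m\arcsin\sigma)/(m\sigma)$ is an even polynomial of degree $m-1$. Hence
\begin{equation}\label{eq:p}
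p(\sigma)=\int_0^\sigma R^2\Big/\int_0^1R^2
\end{equation}
is odd, increasing, of degree $2m-1$, and bounded by $1$ on $[-1,1]$. From $|R|\le\min\{1,1/(m\sigma)\}$ we get $\int_0^1R^2\le2/m$. Also $R\ge2/\pi$ on $[0,1/m]$. Therefore, on $[0,1]$,
\[
p(\sigma)\ge\frac2{\pi^2}\min\{m\sigma,1\}\ge\frac1{20}\min\{D\sigma,1\}.
\]
For $D\le\kappa$, the matrix $G=p(M/3)$ thus has the same kernel as $M$, and we may take $g=D/(120\kappa)$. For $D=1$ it is simply $M/3$. Algorithm~\ref{alg} collects these steps.

\begin{theorem}\label{thm:upper}
Let $1\le D\le\kappa$ and $0<\epsilon\le1$. On every system in $\mathcal{C}(N,\kappa,\rho)$, Algorithm~\ref{alg} uses $O(NK^2/(D\epsilon)^2)$ shots and, with probability at least $2/3$, achieves
\[
\|\hat x-x^*\|\le\epsilon,\qquad\|\hat r-r^*\|\le\epsilon/\kappa .
\]
\end{theorem}

\begin{proof}
Put $\Delta=\epsilon/(6s)$. By Lemma~\ref{lem:conv} and Markov's inequality, $\|\bar w-Pv\|\le\Delta$ with probability at least $2/3$. By Lemma~\ref{lem:embed}, then $|\bar c|\ge1/2-\Delta\ge1/4$. The map $(x,y,c)\mapsto(x,y)-cq$ annihilates $Pv$ and has norm at most $\sqrt2$. Hence
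\[
\|(\bar x,\bar y)/\bar c-q\|\le4\sqrt2\,\Delta\le\epsilon/s,
\]
which gives both error bounds. The number of shots is $8dT$, and $\kappa s=K$.
\end{proof}

The same algorithm solves the \emph{solvability problem}: given $\|b\|=1$, decide whether $r^*=0$ or $\|r^*\|\ge1/2$. Run it on $b/\kappa$ with $\rho=1/\kappa$ and $\epsilon=1/5$. Then $K=2\kappa$, and $O(N\kappa^2/D^2)$ shots suffice.

\subsection{Modulo 2 VQLS}\label{sec:mod2}

Now let $A$ and $b$ have entries in $\{0,1\}$, with arithmetic modulo 2. The device of \cite{gao} measures real overlaps with the rows of $A$, and the reduction modulo 2 is classical. Accordingly, we let the oracle block-encode the real matrix $A/\alpha$, where $\alpha\ge\|A\|$, and we take $b$ to be known.

A direct procedure needs no optimization. On input $\ket j$, one query yields ancilla $0$ and output $i$ with probability $A_{ij}/\alpha^2$. Repeat this $\lceil\alpha^2\ln(3N^2)\rceil$ times for each $j$. A given nonzero entry is missed with probability at most $1/(3N^2)$, so all of $A$ is recovered with probability at least $2/3$. Gaussian elimination then gives every solution or shows that none exists. Theorem~\ref{thm:mod2} shows that no cost function improves on this by more than a logarithm.

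\section{Measurement setup and results}\label{sec:results}

\noindent\textbf{Setup}

To estimate $Gw$ for $w\ne0$, let $\ket w=w/\|w\|$, let $U_G$ block-encode $G$, and prepare
\[
\frac1{\sqrt2}\Big(\ket0\ket0\frac1{\sqrt d}\sum_j\ket j+\ket1U_G\ket0\ket w\Big).
\]
Optically, this is one photon in a two-arm multimode interferometer with a uniform reference arm. Measure the first qubit in the $X$ or $Y$ basis, chosen by a fair coin. Label the outcome $(\ket0+\omega\ket1)/\sqrt2$ by $\omega\in\{\pm1,\pm i\}$, and measure the other registers in the computational basis.

With $y=G\ket w$, the outcome $(\omega,0,j)$ has probability $|d^{-1/2}+\bar\omega y_j|^2/8$, and
\[
\sum_\omega\frac\omega8\,|d^{-1/2}+\bar\omega y_j|^2=\frac{y_j}{2\sqrt d}.
\]
On this outcome we record $2\sqrt d\,\|w\|\,\omega$ times the $j$th basis vector. If the ancilla is nonzero, we record zero. The recorded vector has mean $Gw$ and squared norm at most $4d\|w\|^2$. The average of $4d$ shots therefore has mean-square error at most $\|w\|^2$, as Lemma~\ref{lem:conv} requires. Using $U_G^\dagger$ gives $G^\dagger z$ in the same way.

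\medskip
\noindent\textbf{Information carried by a shot}

For the lower bounds we may choose the block-encoding. For a contraction $X$ put
\[
\tilde X=\ket0\!\bra1\otimes X+\ket1\!\bra0\otimes X^\dagger .
\]
The unitary $\tilde X+i(I-\tilde X^2)^{1/2}$ block-encodes $X$ up to a bit flip. In each family below $b$ is fixed, so $U_b$ is a known gate. Up to known gates, a query is then a power series $Q(X)=\sum_mc_m\tilde X^m$. Its coefficients act on the control register and satisfy
\begin{equation}\label{eq:coeff}
\sum_mm\|c_m\|2^{1-m}=1+1/\sqrt3<2,
\end{equation}
the sum being the derivative of $t+1-\sqrt{1-t^2}$ at $t=1/2$. Telescoping gives
\begin{equation}\label{eq:tele}
Q(X)-Q(Y)=\sum_{0\le l<m}c_m\tilde X^l(\tilde X-\tilde Y)\tilde Y^{m-1-l}.
\end{equation}
In particular, $\|Q(X)-Q(Y)\|\le2\|X-Y\|$ if $\|X\|,\|Y\|\le1/2$. Our hard matrices have norm below $1/2$. Appending a decoupled diagonal entry $1$ makes their norm $1$ and reveals nothing, so the bounds do not come from poor normalization.

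Let $\psi_0$ be the first basis vector. Let $\psi_1,\dots,\psi_k$ be uniformly random orthonormal vectors in $\mathbb{R}^N$, orthogonal to $\psi_0$. We consider queries of the form
\begin{equation}\label{eq:hidden}
Q=Q_0+\sum_{i,l=0}^kC_{il}\otimes\ket{\psi_i}\!\bra{\psi_l},\qquad\|C\|\le\beta,
\end{equation}
where $Q_0$ and the block matrix $C$ do not depend on the random vectors.

Given the other vectors, each $\psi_i$ with $i\ge1$ is uniform on a sphere of dimension $n=N-k-1$. Let $\nu_1,\dots,\nu_n$ be an orthonormal basis of its tangent space. Write $\partial_j$ for the derivative as $\psi_i$ moves along $\nu_j$, and $\nabla_i=(\partial_1,\dots,\partial_n)$.

At any moment of a protocol, let $\pi$ be the probability of the record of past outcomes and random coins. Let $\phi$ be the state of the running shot, given that record. For a fixed record, both are smooth in the hidden vectors. Define the nonnegative numbers $a_i,f_i,h_i$ by
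\[
\begin{gathered}
a_i^2=\E\|\braket{\psi_i|\phi}\|^2,\\
f_i^2=\tfrac1n\E\|\nabla_i\ln\pi\|^2,\qquad h_i^2=\tfrac1n\E\|\nabla_i\phi\|^2 .
\end{gathered}
\]
Here $\braket{\psi_i|\phi}$ is a partial inner product on the system register, and $\E$ averages over the hidden vectors and the record. Thus $a_i$ is the overlap with $\psi_i$, while $f_i$ and $h_i$ measure the classical and quantum information about it. Initially $f_i=0$. Each shot starts with $h_i=0$, and known gates leave $h_i$ unchanged.

\begin{lemma}\label{lem:info}
For $1\le i\le k$ the following hold.
\begin{enumerate}
\item[(i)] A query on $\phi$ increases $h_i$ by at most
\[
\Big(\E\Big\|\sum_lC_{il}\braket{\psi_l|\phi}\Big\|^2\Big)^{1/2}+\frac\beta{\sqrt n}.
\]
\item[(ii)] The measurement ending a shot increases $f_i^2$ by at most $4h_i^2$.
\item[(iii)] Any vector $y$ with $\|y\|\le1$ computed from the record satisfies $\E\re\langle y,\psi_i\rangle\le f_i/\sqrt n$.
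\item[(iv)] At every moment, $a_i\le(1+f_i)/\sqrt n+2h_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\partial_j(Q\phi)=Q\,\partial_j\phi+(\partial_jQ)\phi$, where
\[
\partial_jQ=\sum_lC_{il}\otimes\ket{\nu_j}\!\bra{\psi_l}+\sum_lC_{li}\otimes\ket{\psi_l}\!\bra{\nu_j}.
\]
On $\phi$, the first sum has norm $\|\sum_lC_{il}\braket{\psi_l|\phi}\|$ for every $j$. The second has norm at most $\beta\|\phi_j\|$, where $\phi_j=\braket{\nu_j|\phi}$ and $\sum_j\|\phi_j\|^2\le1$. Minkowski's inequality gives the claim.

(ii) Let $\pi_o=|\braket{o|\phi}|^2$ be the conditional probability of the new outcome $o$. The derivative $\partial_j\ln\pi_o$ has conditional mean zero, so it is uncorrelated with $\partial_j\ln\pi$. Its conditional second moment is
\[
\sum_{o:\,\pi_o>0}\frac{(\partial_j\pi_o)^2}{\pi_o}\le4\sum_o|\braket{o|\partial_j\phi}|^2=4\|\partial_j\phi\|^2 .
\]
Here and below, terms of probability zero may be omitted, since a smooth nonnegative function has zero derivative where it vanishes.

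(iii) The divergence theorem on the unit $n$-sphere gives, for a smooth $\mathbb{R}^N$-valued function $Y$,
\begin{equation}\label{eq:div}
n\int\langle\psi_i,Y\rangle=\int\sum_j\langle\nu_j,\partial_jY\rangle .
\end{equation}
Take $Y=\pi\re y$, sum over records and average over the other vectors. By Cauchy--Schwarz the right side is at most $\sqrt nf_i$.

(iv) Put $\chi=\braket{\psi_i|\phi}$, so that $\partial_j\chi=\phi_j+\braket{\psi_i|\partial_j\phi}$. Define $Y$ by $\langle u,Y\rangle=\pi\re\langle\chi,\braket{u|\phi}\rangle$ for all real $u$. Eq.\,\ref{eq:div} gives
\[
\begin{aligned}
na_i^2=\E\re\sum_j\big[&(\partial_j\ln\pi)\langle\chi,\phi_j\rangle+\langle\partial_j\chi,\phi_j\rangle\\
&+\langle\chi,\braket{\nu_j|\partial_j\phi}\rangle\big].
\end{aligned}
\]
By Cauchy--Schwarz the three terms contribute at most $\sqrt n\,a_if_i$, $1+\sqrt n\,h_i$ and $na_ih_i$. Thus
\[
a_i^2\le a_i\Big(\frac{f_i}{\sqrt n}+h_i\Big)+\Big(\frac1{\sqrt n}+\frac{h_i}2\Big)^2 .
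\]
For nonnegative numbers, $a^2\le au+u'^2$ implies $a\le u+u'$, which proves the claim.
\end{proof}

\noindent\textbf{Results}

We first show that Algorithm~\ref{alg} is optimal in every parameter.

\begin{theorem}\label{thm:lower}
Let $N\ge3$, $\kappa\ge6$ and $\epsilon\le1/16$. Every protocol that finds $x^*$ to error $\epsilon$ on $\mathcal{C}(N,\kappa,\rho)$ uses $\Omega(NK^2/(D\epsilon)^2)$ shots. Hence, for $1\le D\le\kappa$, the optimal number of shots is
\[
\Theta\!\left(\frac{N(\kappa+\kappa^2\rho)^2}{D^2\epsilon^2}\right).
\]
\end{theorem}

\begin{proof}
Take $k=1$, so $n=N-2$. Suppose that the query has the form of Eq.\,\ref{eq:hidden} and that $x^*=x_0+\zeta\psi_1$, with known $x_0$ and $\zeta$, where $|\zeta|\ge4\epsilon$. Parts (i) and (ii) of Lemma~\ref{lem:info} give $h_1\le2\beta D$ and $f_1\le4\beta D\sqrt S$.

Let $y$ be the projection of $(\hat x-x_0)/\zeta$ onto the unit ball. On success $\|y-\psi_1\|\le1/4$, so $\E\re\langle y,\psi_1\rangle\ge\frac23\cdot\frac34-\frac13=\frac16$. Part (iii) yields
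\begin{equation}\label{eq:basic}
S\ge n/(24\beta D)^2 .
\end{equation}

We apply this to two families. The first is
\begin{equation}\label{eq:fam}
A=\mu I+\gamma\ket{\psi_1}\!\bra{\psi_0},\qquad b=\mu\psi_0/2,
\end{equation}
with $\mu=2/\kappa$ and $\gamma=16\epsilon/\kappa$. Its singular values lie in $[1/\kappa,3/\kappa]$, its residual is zero, and $x^*=\psi_0/2-4\epsilon\psi_1$.

The second, used when $\kappa\rho\ge1$, is
\[
A=\mu(I-\ket{\psi_0}\!\bra{\psi_0})+\gamma\ket{\psi_0}\!\bra{\psi_1},\qquad b=\rho\psi_0,
\]
with $\mu=1/\kappa$ and $\gamma=8\epsilon/(\kappa^2\rho)\le\mu/2$. Its nonzero singular values are $\mu$ and $(\mu^2+\gamma^2)^{1/2}$, and $\|r^*\|\le\|b\|=\rho$. The normal equations give $x^*=\zeta\psi_1$ with $\zeta=\gamma\rho/(\mu^2+\gamma^2)\in[4\epsilon,8\epsilon]$.

In either family, let $A_0$ be the matrix at $\gamma=0$. Both $A$ and $A_0$ preserve the plane spanned by $\psi_0,\psi_1$ and its orthogonal complement. They agree on the complement and have fixed matrices on the plane. So Eq.\,\ref{eq:hidden} holds with $Q_0=Q(A_0)$ and $\beta=2\gamma$. Eq.\,\ref{eq:basic} and $K\le2\max\{\kappa,\kappa^2\rho\}$ finish the proof.
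\end{proof}

The same argument quantifies what is lost by measuring only a cost Hamiltonian. Let $\Pi_u$ project onto the orthogonal complement of $u$. Up to normalization, the Hamiltonians of \cite{vqls} and \cite{gao} are
\[
\begin{aligned}
H&=A^\dagger\Pi_bA,\\
H_\delta&=\tfrac14(A^\dagger A+\delta I)\Pi_{A^\dagger b}(A^\dagger A+\delta I).
\end{aligned}
\]
Regularization multiplies a component of $x^*$ by $\sigma^2/(\sigma^2+\delta)$. An accurate regularized solution therefore requires $\delta\le\kappa^{-2}$ in general.

\begin{corollary}\label{cor:ham}
In Theorem~\ref{thm:lower}, suppose that the oracle block-encodes $H$ in place of $A$. Then $\Omega(N\kappa^4/(D\epsilon)^2)$ shots are needed, even for $\rho=0$. For $H_\delta$ with $0\le\delta\le\kappa^{-2}$, the bound is $\Omega(N\kappa^8/(D\epsilon)^2)$.
\end{corollary}

\begin{proof}
In Eq.\,\ref{eq:fam}, both $b$ and $A^\dagger b$ are multiples of $\psi_0$, so the queries again have the form of Eq.\,\ref{eq:hidden}. Compared with $\gamma=0$, the matrices $H$ and $A^\dagger A$ change by at most $6\gamma/\kappa$ in norm. Since $\|A^\dagger A+\delta I\|\le10/\kappa^2$, the matrix $H_\delta$ changes by at most $30\gamma/\kappa^3$. Apply Eq.\,\ref{eq:basic} with $\beta=O(\epsilon/\kappa^2)$ and $\beta=O(\epsilon/\kappa^4)$, respectively.
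\end{proof}

One might attribute the factor $N$ to the length of the output. With $D$ a large enough multiple of $\kappa$, a constant number of shots indeed solves the solvability problem, by filtering $b$ onto $\ker A^\dagger$ \cite{qsvt}. For circuits shorter by only a factor of order $\log N$, however, the factor $N$ remains.

\begin{theorem}\label{thm:bit}
Let $N\ge16$, $k=\lceil\log_2N\rceil$ and $1\le D\le\kappa/(240k)$. Every protocol for the solvability problem uses
\[
S>(N-k-1)\Big(\frac\kappa{240kD}\Big)^2
\]
shots.
\end{theorem}

\begin{proof}
We place the answer at the end of a hidden chain and show that information decays geometrically along it.

\emph{The systems.} Let $\gamma=2k/\kappa$, $b=\psi_0$ and $\lambda\in[0,1]$. Let $A$ vanish on the orthogonal complement of $\psi_1,\dots,\psi_k$. For $x=\sum_{i=1}^kx_i\psi_i$, set
\[
\frac{Ax}\gamma=\frac{x_1}{\sqrt k}\psi_0+\sum_{i=1}^{k-1}(x_{i+1}-x_i)\psi_i-\lambda x_k\psi_k .
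\]
Write $x_j=x_1+\sum_{i<j}(x_{i+1}-x_i)$. Cauchy--Schwarz gives $|x_j|\le\sqrt{2k}\,\|Ax\|/\gamma$, and hence $\|x\|\le\kappa\|Ax\|$. Also $\|A\|\le2\gamma<1/2$, so $A$ is admissible.

For $\lambda=0$, the choice $x_j=\sqrt k/\gamma$ solves the system. For $\lambda=1$, the vector $\sqrt k\,\psi_0+\psi_1+\dots+\psi_k$ is orthogonal to $\operatorname{ran}A$, so $\|r^*\|\ge1/\sqrt2$.

\emph{Locality of a query.} For a block matrix $X$ indexed by $0,\dots,k$, let $\|X\|_*$ be the larger of
\[
\max_i\sum_l2^{|i-l|}\|X_{il}\|\quad\text{and}\quad\max_l\sum_i2^{|i-l|}\|X_{il}\|.
\]
This norm is submultiplicative, and it dominates the operator norm by Schur's test. Write $\tilde A=\sum_{i,l}B_{il}\otimes\ket{\psi_i}\!\bra{\psi_l}$. The matrix $B$ is block tridiagonal with $\|B_{il}\|\le\gamma$, so $\|B\|_*\le5\gamma\le1/2$. By Eq.\,\ref{eq:coeff}, the query has the form of Eq.\,\ref{eq:hidden} with
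\[
C=\sum_{m\ge1}c_mB^m,\qquad\|C\|_*\le\beta:=10\gamma .
\]
Put $\bar a_i=2^{-i}+2/\sqrt n$, so that $\bar a_l\le2^{|i-l|}\bar a_i$. Whenever $a_l\le\bar a_l$ for all $l$, Minkowski's inequality gives, for every fixed $X$,
\begin{equation}\label{eq:local}
\Big(\E\Big\|\sum_lX_{il}\braket{\psi_l|\phi}\Big\|^2\Big)^{1/2}\le\|X\|_*\,\bar a_i .
\end{equation}

\emph{Decay along the chain.} Let $\tau=\beta D\le1/12$. Suppose that the theorem fails, which means $\tau\sqrt{S/n}\le1/12$. We claim that, for each $\lambda$, we have $a_i\le\bar a_i$ for all $i$ just before every query.

This is trivial for $i=0$. Assume the claim for all earlier queries. By Lemma~\ref{lem:info}(i) and Eq.\,\ref{eq:local}, each of them increased $h_i$ by at most $\beta\bar a_i+\beta/\sqrt n\le\frac32\beta\bar a_i$. Thus $h_i\le\frac32\tau\bar a_i$ throughout all shots so far, and (ii) gives $f_i\le3\tau\sqrt S\,\bar a_i$. By (iv),
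\[
a_i\le\frac1{\sqrt n}+3\tau\sqrt{\frac Sn}\,\bar a_i+3\tau\bar a_i
\le\Big(\frac12+\frac14+\frac14\Big)\bar a_i .
\]
This proves the claim.

\emph{Dependence on $\lambda$.} The only nonzero block of $\partial_\lambda B$ is the block $(k,k)$, of norm $\gamma$. Take the differential form of Eq.\,\ref{eq:tele} and apply Eq.\,\ref{eq:local} with $i=k$ and $X=B^{m-1-l}$. With Eq.\,\ref{eq:coeff}, this gives at each query
\[
(\E\|(\partial_\lambda Q)\phi\|^2)^{1/2}\le2\gamma\bar a_k\le6\gamma/\sqrt n .
\]
At the end of each shot, therefore, $\E\|\partial_\lambda\phi\|^2\le(6\gamma D)^2/n$. The proof of Lemma~\ref{lem:info}(ii) applies equally to $\partial_\lambda$. The full record thus satisfies
\[
(\E|\partial_\lambda\ln\pi|^2)^{1/2}\le12\gamma D\sqrt{S/n}\le1/10 .
\]
By Cauchy--Schwarz, the probability of answering ``solvable'', averaged over the hidden vectors, has $\lambda$-derivative at most $1/10$ in modulus. But it must change by at least $1/3$ between $\lambda=0$ and $\lambda=1$, a contradiction.
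\end{proof}

This bound extends to the original task of the VQLS, which concerns the solution state of a non-singular system.

\begin{corollary}\label{cor:obs}
Consider invertible Hermitian systems of dimension $2N$ with singular values in $[1/(20\kappa),1]$. Under the hypotheses of Theorem~\ref{thm:bit}, the same bound holds for estimating, to error $1/2$, the expectation of $Z$ on the first qubit of the normalized solution.
\end{corollary}

\begin{proof}
Take an instance of the solvability problem and put $\mu=1/(10\kappa)$. The matrix $(\tilde A+\mu Z\otimes I)/2$ is block-encoded with one query. Its square is $(\tilde A^2+\mu^2I)/4$, so its singular values lie in the stated range. For the right-hand side $(b,0)$, its solution is proportional to $(y,x)$, where
\[
y=\mu(AA^\dagger+\mu^2I)^{-1}b,\qquad x=A^\dagger y/\mu .
\]
If $r^*=0$, then $\|y\|\le\|x\|/10$ and $\langle Z\rangle<-0.9$. If $\|r^*\|\ge1/2$, then $\|y\|\ge5\kappa\ge5\|x\|$ and $\langle Z\rangle>0.9$.
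\end{proof}

Finally, we return to the finite field.

\begin{theorem}\label{thm:mod2}
Let $N\ge3$ and $\alpha\ge6$. Every modulo 2 system can be solved with $O(N\alpha^2\log N)$ one-query shots. Deciding whether a solution exists requires more than $N\alpha^2/(2000D^2)$ shots of $D$ queries.
\end{theorem}

\begin{proof}
The upper bound was shown in Section~\ref{sec:mod2}. For the lower bound, let $A$ be the identity plus the cyclic shift, and let $b$ be a basis vector. Any $N-1$ columns of $A$ span exactly the even-weight vectors over $\mathbb{F}_2$, so there is no solution. Let $A^{ij}$ be $A$ with entry $(i,j)$ flipped. Its $j$th column has odd weight, so $A^{ij}$ is invertible over $\mathbb{F}_2$. All these matrices have norm at most $3\le\alpha/2$.

For any vector $\chi$ we have $\sum_{i,j}\|(\tilde A^{ij}-\tilde A)\chi\|^2=N\|\chi\|^2$. Use Eq.\,\ref{eq:tele} with $Y=A/\alpha$, whose rightmost factors do not depend on $(i,j)$. Minkowski's inequality and Eq.\,\ref{eq:coeff} give, for unit $\chi$,
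\[
\sum_{i,j}\|[Q(A^{ij}/\alpha)-Q(A/\alpha)]\chi\|^2\le4N/\alpha^2 .
\]
Given the record before shot $t$, let $\Delta_t^{ij}$ be the squared distance between the final states of that shot under $A^{ij}$ and under $A$. Replacing the queries one at a time gives $\sum_{i,j}\Delta_t^{ij}\le4ND^2/\alpha^2$.

Suppose that $S\le N\alpha^2/(2000D^2)$. Then some pair $(i,j)$ has $\E\sum_t\Delta_t^{ij}\le1/500$ under $A$. Fix this pair, and abort the protocol before any shot that would raise the running sum above $1/100$. Under $A$, this happens with probability at most $1/5$. The modified protocol thus answers ``no solution'' with probability at least $7/15$ under $A$, and at most $1/3$ under $A^{ij}$.

On the other hand, the two conditional outcome laws $\pi_o,\pi'_o$ of shot $t$ have overlap $\sum_o\sqrt{\pi_o\pi'_o}\ge1-\Delta_t^{ij}/2$. By backward induction, the laws of all remaining outcomes have overlap at least $1-L/2$ when a budget $L$ remains. Indeed, $(1-\Delta/2)(1-(L-\Delta)/2)\ge1-L/2$ for $0\le\Delta\le L$. The full records therefore have overlap at least $199/200$. Their total variation distance is at most $\sqrt{1-(199/200)^2}<1/10$, which contradicts $7/15-1/3=2/15$.
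\end{proof}

\section{Conclusion and further applications}

In conclusion, one saddle-point cost function handles non-singular, singular and inconsistent systems in the complex field. Its optimization provably converges to the Moore--Penrose solution. Its shot count is optimal up to a constant over the whole range from one to $\kappa$ queries per shot, and doubling the number of queries reduces this count by a factor of order four.

The results have limits. We have not optimized the constants, and the trial states use $O(N)$ rotations. The lower bounds are worst-case statements about oracle access. They do not exclude savings for structured systems, or when the entries of $A$ are used classically, as in the four-dimensional demonstration of \cite{gao}. A factor $\log^2N$ remains open in Theorem~\ref{thm:bit}, and a factor $\log N$ in Theorem~\ref{thm:mod2}.

The algorithm may be useful when the matrix is a physical device. For an uncharacterized optical network that can be run forward and inverted, it finds the least-power input whose output is closest to a target field. The number of photons required is linear in the number of modes, although the network has quadratically many entries.

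The modulo 2 bound applies to the stabilizer membership problem raised in \cite{gao}. Read each column of $A$ as a product of Pauli $X$ operators on $N$ qubits. These operators commute, and $Ax=b$ is solvable exactly when the operator given by $b$ lies in the group they generate. When the generators are available only through a block-encoding, Theorem~\ref{thm:mod2} shows that testing one operator with one-query shots is, in the worst case, nearly as costly as learning all of them.

\end{document}
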